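\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\m}{\operatorname{m}}
\newcommand{\ds}{{\mathrm d}_\sigma}
\newcommand{\Ds}{{\mathrm D}_\sigma}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Finite volumes for general cross-diffusion systems]{Entropy-dissipating
finite volumes \\ for general cross-diffusion systems: \\ convergence and error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Implicit Euler two-point finite-volume schemes are analyzed for cross-diffusion
systems with an entropy structure and a bounded state space. The numerical flux
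averages the Onsager matrix along a segment in the entropy variables; for the
Boltzmann entropy, a closed-form alternative is given. Existence, entropy
dissipation, and convergence are proved under hypotheses on the continuous system
only. The entropy need not be separable, the diffusion may degenerate, and no
regularization is used. This removes the additional assumptions in the discrete
boundedness-by-entropy method of J\"ungel and Zurek and covers the tumor-growth
model left open there. For smooth solutions in the interior of the state space, the
error is of first order in time and space, and of second order in space on centered
meshes. For Maxwell--Stefan-type systems, a stabilized flux gives first order even
in the presence of vacuum. No result needs a time step restriction or a mesh
regularity condition.
\end{abstract}

\maketitle

\section{Introduction}

When the components of a mixture compete for space, each of them is driven by the
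gradients of all the others. The resulting parabolic systems have no maximum
principle, but many of them dissipate an entropy that confines the solution to the
physical state space. This is the basis of the boundedness-by-entropy method
\cite{BDPS10,Jue15}. J\"ungel and Zurek \cite{JuZu23} carried the method over to
finite volumes. Their theorems need several assumptions that have no counterpart in
the continuous theory, and they give no convergence rate. In this paper, we remove
these assumptions and prove error estimates.

\subsection{The boundedness-by-entropy method}

Let $\Omega\subset\R^d$ be a bounded domain and $\Omega_T=\Omega\times(0,T)$.
We study
\begin{equation}\label{1.eq}
  \pa_t u=\diver(A(u)\na u)\ \mbox{ in }\Omega_T,\quad
  A(u)\na u\,\nu=0\ \mbox{ on }\pa\Omega\times(0,T),\quad u(0)=u^0,
\end{equation}
where $u$ takes values in the closure of a bounded open convex set $D\subset\R^n$.
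An entropy density is a convex function $h$ such that $h':D\to\R^n$ is bijective and
$h''A$ is positive semidefinite. We write
$$
  U=(h')^{-1},\qquad B(w)=A(U(w))U'(w),
$$
and call $w=h'(u)$ the entropy variable and $B$ the Onsager matrix. The main example
is the simplex with the Boltzmann entropy,
\begin{equation}\label{1.boltz}
  D=\{u\in\R^n: u_0,\ldots,u_n>0\},\quad
  h(u)=\sum_{i=0}^n\big(u_i(\log u_i-1)+1\big),\quad u_0=1-\sum_{i=1}^nu_i.
\end{equation}
In this case, we complete increments $z\in\R^n$ by $z_0=-\sum_{i=1}^nz_i$, so that
$\zeta\cdot h''(u)z=\sum_{i=0}^n\zeta_iz_i/u_i$.

We describe the dissipation by a map $\Phi:\overline D\to\R^N$ and a continuous
matrix-valued function $G$ such that
\begin{equation}\label{1.struc}
  z\cdot h''(u)A(u)z\ge|\Phi'(u)z|^2,\quad A(u)=G(\Phi(u))\Phi'(u)
  \quad\mbox{for }u\in D,\ z\in\R^n.
\end{equation}
Testing \eqref{1.eq} with $h'(u)$ then bounds $\na\Phi(u)$ in $L^2(\Omega_T)$, and
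the flux equals $G(\Phi(u))\na\Phi(u)$. The most common situation is
\begin{equation}\label{1.nondeg}
  A\in C^0(\overline D;\R^{n\times n}),\quad z\cdot h''(u)A(u)z\ge c_A|z|^2
  \quad\mbox{for some }c_A>0,
\end{equation}
in which \eqref{1.struc} holds with $\Phi(u)=\sqrt{c_A}\,u$. Other choices of $\Phi$
describe degenerate systems.

The main theorems of \cite{JuZu23} concern a subclass of \eqref{1.nondeg} on the
simplex. The entropy must have the form $h=\sum_{i=0}^nh_i(u_i)$ with strictly
decreasing $h_i''$. Moreover, one has to find, model by model, a Lipschitz extension
$A_\sigma$ of $A$ to $n+1$ independent variables for which the entropy production
dominates $\sum_{i=1}^nu_i^{2(s-1)}z_i^2$ with some $s<1$.

\subsection{Key ideas}

A two-point flux is a function $F(a,b)$ of the states in two adjacent cells. In
\cite{JuZu23}, it is built from one intermediate state at which a chain rule holds.
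Our {\em first idea} is to use a whole curve of intermediate states instead:
\begin{equation}\label{1.path}
  F(a,b)=\int_0^1B(w_\theta)d\theta\,\big(h'(b)-h'(a)\big),\quad
  w_\theta=(1-\theta)h'(a)+\theta h'(b).
\end{equation}
Along $\gamma(\theta)=U(w_\theta)$, the chain rule $h''(\gamma)\gamma'=h'(b)-h'(a)$
is exact, so \eqref{1.struc} applies pointwise. The entropy production then controls
the length of the curve $\Phi\circ\gamma$. This length bounds both the discrete
gradient and the consistency error, however far $\gamma$ is from the segment $[a,b]$.

The {\em second idea} is to let convexity replace the condition $s<1$ and the
injectivity of $\Phi$. The discrete time derivative alone is coercive in the entropy
variable, which keeps the solution inside $D$. Strong compactness of $\Phi(u)$ holds
as soon as the level sets of $\Phi$ are convex.

The {\em third idea} concerns the error. We estimate the relative entropy by testing
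the exact equation with a truncation of the error in the entropy variable, and we
treat the time step by Fenchel's inequality. In this way, we never need to know that
the discrete solution stays away from $\pa D$. No inverse inequality is used, and
$\Delta t$ and $\Delta x$ are unrelated.

\subsection{An illustrative example}\label{sec.tumor}

The tumor-growth model discussed in \cite{JuSt12,JuZu23} has the entropy
\eqref{1.boltz} with $n=2$ and
$$
  A(u)=\begin{pmatrix}
  2u_1(1-u_1)-\beta\vartheta u_1u_2^2 & -2\beta u_1u_2(1+\vartheta u_1)\\
  -2u_1u_2+\beta\vartheta(1-u_2)u_2^2 & 2\beta u_2(1-u_2)(1+\vartheta u_1)
  \end{pmatrix},
$$
where $\beta>0$ and $0\le\vartheta<4/\sqrt\beta$. Since
$z\cdot h''Az=2z_1^2+\beta\vartheta u_2z_1z_2+2\beta(1+\vartheta u_1)z_2^2$,
condition \eqref{1.nondeg} holds, but only with $s=1$. The theory of \cite{JuZu23}
does not apply, and the accurate simulation of this case is stated there as an open
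problem.

For the Boltzmann entropy, the integral in \eqref{1.path} can be avoided. Let
$\Lambda_i=(b_i-a_i)/(\log b_i-\log a_i)$, with $\Lambda_i=a_i$ if $a_i=b_i$, and set
\begin{equation}\label{1.log}
  F(a,b)=A(\bar u)(b-a)+\lambda|b-a|^2(b-a),\quad
  \bar u_i=\frac{\Lambda_i}{S},\quad S=\sum_{j=0}^n\Lambda_j,
\end{equation}
where $\lambda\ge0$. The choice $\lambda=0$ is allowed everywhere except in Theorem
\ref{thm.vac}. The normalized mean $\bar u$ lies in $D$, so $A$ need not be extended,
and the chain rule holds up to the scalar factor $S\le1$. With this flux, Theorems
\ref{thm.ex}--\ref{thm.err} give a well-defined convergent scheme with error
estimates for the tumor-growth model, without artificial diffusion. This settles the
analytical side of the problem; we do not report simulations.

\subsection{State of the art}

Convergent entropy-dissipating finite-volume schemes are known for a number of
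individual models, among them thin-film deposition \cite{CaGa20}, Maxwell--Stefan
diffusion \cite{CEM24}, and ion transport \cite{CCGJ19,CHM}; see also the control
volume finite elements of \cite{BeEy26} and the chain rules of \cite{HJP26} for
systems of Laplacian form. The closest general result is \cite{JuZu23}. Logarithmic
means are taken from \cite{CaGa20,JuZu23}, and the normalization in \eqref{1.log} is
implicit in the Maxwell--Stefan example of \cite{JuZu23}. General entropies are
admitted by the Galerkin method of \cite{BPS22} and the local discontinuous Galerkin
method of \cite{GJP26}. Both assume uniform positive definiteness of $h''A$ and
contain a regularizing term, which is removed after the mesh limit.

Integration along a segment in the entropy variables goes back to Tadmor's flux for
conservation laws \cite{Tad87}. Related averages are mentioned in \cite{JuZu23},
where it is remarked that they seem not to yield gradient estimates. Our compactness
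argument is in the spirit of the degenerate Aubin--Lions lemmas of
\cite{Jue15,Mou16,ZaJu17}.

Less is known about rates. Second order in space is observed numerically in
\cite{CaGa20,JuZu23}, and an a posteriori bound for ion transport is given in
\cite{BeGi25}. Recently, first-order estimates were proved in \cite{BJL26} for a
finite-element scheme for Navier--Stokes--Maxwell--Stefan systems with a
diffusion-augmented mobility. We know of no a priori error estimate for the general
class \eqref{1.nondeg}, or for \eqref{1.struc}. Relative entropies are a classical
tool for error estimates \cite{JoRo06}. Our use of them is a discrete counterpart of
weak--strong uniqueness proofs, where cut-offs appear in \cite{ChJu19,Fis17} and
general volume-filling systems are treated in \cite{GHJ26,HeJu25}. The idea of
handling vacuum by a second entropy that is smooth up to $\pa D$ is due to
\cite{BRZ22,GHJ26}.

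Section \ref{sec.main} contains the scheme and the four theorems, and Section
\ref{sec.exam} gives examples. The proofs occupy Sections
\ref{sec.ex}--\ref{sec.vac}.

\section{Numerical scheme and main results}\label{sec.main}

\subsection{Notation and definitions}

An admissible mesh $\T$ (cf.\ \cite{EGH00}) is a finite partition of $\Omega$ into
open convex polytopes $K$, with points $x_K\in\overline K$, such that
$x_L-x_K=\ds\nu_\sigma$ with $\ds>0$ for every interior face $\sigma=K|L$. Here,
$\nu_\sigma$ is the unit normal pointing from $K$ to $L$. Let $\E$ be the set of
interior faces, $\m$ the measure of a cell or face, $\tau_\sigma=\m(\sigma)/\ds$, and
$\Delta x=\max_K\operatorname{diam}K$. Note that $\ds\le2\Delta x$. The mesh is
{\em centered} if each $x_K$ is the centroid of $K$ and each $(x_K+x_L)/2$ is the
centroid of $K|L$. Uniform Cartesian grids are centered.

In sums over $\E$, each face $\sigma=K|L$ is oriented in such a way that the distance
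from $x_K$ to the hyperplane of $\sigma$ is at least $\ds/2$. We identify
$(\phi_K)_{K\in\T}$ with a piecewise constant function and set
$$
  \Ds\phi=\phi_L-\phi_K,\quad \|\phi\|_{0,\T}^2=\sum_{K\in\T}\m(K)|\phi_K|^2,\quad
  |\phi|_{1,\T}^2=\sum_{\sigma\in\E}\tau_\sigma|\Ds\phi|^2.
$$
The diamond $T_\sigma$ is the union of the two cones over $\sigma$ with apexes $x_K$
and $x_L$. Its measure is $\m(\sigma)\ds/d$, and at least half of it lies in $K$.
As the diamonds are disjoint,
\begin{equation}\label{2.geo}
  \sum_{\sigma\in\E}\m(\sigma)\ds\le d\m(\Omega),\qquad
  \sum_{\sigma=K|L\in\E}\m(\sigma)\ds|\phi_K|^2\le2d\|\phi\|_{0,\T}^2.
\end{equation}
The discrete gradient $\na^\T\phi$ equals $(d/\ds)\Ds\phi\otimes\nu_\sigma$ on
$T_\sigma$ and vanishes outside the diamonds. It satisfies
$\|\na^\T\phi\|_{L^2(\Omega)}^2=d|\phi|_{1,\T}^2$.

Let $\Delta t=T/N_T$ and $t_k=k\Delta t$. A sequence $(\phi^k)$ is identified with the
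function equal to $\phi^k$ on $(t_{k-1},t_k]$ and to $\phi^0$ at $t=0$. Elements of
$C^r(\overline\Omega_T)$ are restrictions of $C^r$ functions on $\R^{d+1}$. The
constants $c,C>0$ never depend on the discretization or on the discrete solution.

\subsection{Numerical scheme}

Given $u_K^0\in D$ and a flux $F:D\times D\to\R^n$, we look for $u_K^k\in D$ with
\begin{equation}\label{2.fvm}
  \m(K)\frac{u_K^k-u_K^{k-1}}{\Delta t}=\sum_{L}\tau_{K|L}F(u_K^k,u_L^k),
  \quad K\in\T,\ k=1,\ldots,N_T,
\end{equation}
where $L$ runs over the neighbors of $K$. If $F(a,b)=-F(b,a)$, summation by parts
gives, for every $\R^n$-valued $(\phi_K)$,
\begin{equation}\label{2.sbp}
  \sum_{K\in\T}\m(K)(u_K^k-u_K^{k-1})\cdot\phi_K
  =-\Delta t\sum_{\sigma\in\E}\tau_\sigma F(u_K^k,u_L^k)\cdot\Ds\phi.
\end{equation}
The discrete entropy and the entropy production on a face are
$$
  \HH[u]=\sum_{K\in\T}\m(K)h(u_K),\quad P(a,b)=(h'(b)-h'(a))\cdot F(a,b),\quad
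  P_\sigma^k=P(u_K^k,u_L^k).
$$

\subsection{Main results}

We work under the following hypotheses.

\begin{itemize}
\item[\bf(H1)] Domains: $\Omega\subset\R^d$, $d\ge1$, is a bounded polytopal
Lipschitz domain, and $D\subset\R^n$ is bounded, open, and convex.
\item[\bf(H2)] Discretization: The mesh is admissible.
\item[\bf(H3)] Initial data: $u^0:\Omega\to\overline D$ is measurable, and
$u_K^0\in D$ for $K\in\T$.
\item[\bf(H4)] Entropy density: $h\in C^2(D;[0,\infty))$, $h''$ is positive definite,
and $h':D\to\R^n$ is bijective.
\item[\bf(H5)] Diffusion matrix: \eqref{1.struc} holds for some
$\Phi\in C^0(\overline D;\R^N)\cap C^1(D;\R^N)$ and
$G\in C^0(\Phi(\overline D);\R^{n\times N})$, and every level set
$\{u\in\overline D:\Phi(u)=p\}$ is convex.
\item[\bf(H6)] Flux: $F$ is continuous, $F(a,b)=-F(b,a)$, and there is a bounded
nondecreasing function $\omega$ with $\omega(0+)=0$ such that, for $a,b\in D$ and
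$P=P(a,b)$,
\begin{equation}\label{2.F}
  |\Phi(b)-\Phi(a)|^2\le P,\quad
  \big|F(a,b)-G(\Phi(a))(\Phi(b)-\Phi(a))\big|\le\omega(\sqrt P)\sqrt P.
\end{equation}
\end{itemize}

Hypothesis (H6) does not restrict the system, because the flux \eqref{1.path} always
satisfies it (Proposition \ref{prop.flux}). We state it separately to treat several
fluxes at once. It implies that
\begin{equation}\label{2.FP}
  |F(a,b)|\le C\sqrt{P(a,b)}.
\end{equation}

\begin{theorem}[Existence of discrete solutions]\label{thm.ex}
Let (H1)--(H6) hold. For every $\Delta t>0$, scheme \eqref{2.fvm} has a solution with
$u_K^k\in D$ for all $K$ and $k$. Every such solution conserves
$\sum_K\m(K)u_K^k$ and satisfies
\begin{equation}\label{2.ei}
  \HH[u^k]+\Delta t|\Phi(u^k)|_{1,\T}^2
  \le\HH[u^k]+\Delta t\sum_{\sigma\in\E}\tau_\sigma P_\sigma^k\le\HH[u^{k-1}].
\end{equation}
\end{theorem}

\begin{theorem}[Convergence of the scheme]\label{thm.conv}
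Let (H1)--(H6) hold, and let $u_m$ be discrete solutions on meshes $\T_m$ with
$\eta_m=\Delta x_m+\Delta t_m\to0$. Assume that $u_m^0\to u^0$ in $L^1(\Omega)$ and
$\sup_m\HH[u_m^0]<\infty$. Then there is $u:\Omega_T\to\overline D$ with
$\Phi(u)\in L^2(0,T;H^1(\Omega))$ such that, along a subsequence,
\begin{align*}
  u_m\rightharpoonup u&\quad\mbox{weakly* in }L^\infty(\Omega_T),\\
  \Phi(u_m)\to\Phi(u)&\quad\mbox{strongly in }L^p(\Omega_T),\ 1\le p<\infty,\\
  \na^{\T_m}\Phi(u_m)\rightharpoonup\na\Phi(u)&\quad\mbox{weakly in }L^2(\Omega_T),
\end{align*}
and for all $\phi\in C_0^\infty(\R^d\times[0,T);\R^n)$,
\begin{equation}\label{2.weak}
  \int_{\Omega_T}u\cdot\pa_t\phi\,dxdt+\int_\Omega u^0\cdot\phi(0)dx
  =\int_{\Omega_T}G(\Phi(u))\na\Phi(u):\na\phi\,dxdt.
\end{equation}
If $\Phi$ is injective, then $u_m\to u$ strongly in $L^p(\Omega_T)$ for all $p<\infty$.
\end{theorem}

The conditions on $u_m^0$ hold for the cell averages of $u^0$ if $u^0\in D$ a.e.\ and
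$h(u^0)\in L^1(\Omega)$, by Jensen's inequality. If $u^0$ touches $\pa D$ and $h$ is
bounded, one may move the averages by the fraction $\min\{\Delta x_m,1\}$ towards a
fixed point of $D$. The test functions in \eqref{2.weak} need not vanish on
$\pa\Omega$, so the no-flux condition is included.

For the error estimates, we add some regularity in the interior of $D$.

\begin{itemize}
\item[\bf(H7)] Regularity: $h\in C^3(D)$, $A,\Phi\in C^2(D)$, $A(u)$ is invertible for
$u\in D$, and $F$ is of class $C^3$ in a neighborhood of the diagonal of $D\times D$.
\end{itemize}

For a classical solution $v$ to \eqref{1.eq}, we write $v_K^k=v(x_K,t_k)$.

\begin{theorem}[Error estimate]\label{thm.err}
Let (H1)--(H7) hold. Let $\kappa=1$, or let $\kappa=2$ and the mesh be centered. Let
$v\in C^{\kappa+1}(\overline\Omega_T)$ solve \eqref{1.eq} with
$v(\overline\Omega_T)\subset D$, and let $u_K^0$ be the cell averages of $u^0=v(0)$.
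Then every solution to \eqref{2.fvm} satisfies
$$
  \max_{0\le k\le N_T}\|u^k-v^k\|_{0,\T}^2
  +\sum_{k=1}^{N_T}\Delta t|\Phi(u^k)-\Phi(v^k)|_{1,\T}^2
  \le C(\Delta t+\Delta x^\kappa)^2,
$$
where $C$ depends only on $\Omega$, $T$, $v$, and the data in (H4)--(H7).
\end{theorem}

\begin{theorem}[Error estimate with vacuum]\label{thm.vac}
Let (H1)--(H3) hold with $D$ and $h$ given by \eqref{1.boltz}. Let $A$ be Lipschitz
continuous on $\overline D$ and, for some $c_A>0$,
\begin{equation}\label{2.strong}
  z\cdot h''(u)A(u)z\ge c_A\,z\cdot h''(u)z\quad\mbox{for }u\in D,\ z\in\R^n.
\end{equation}
There is $\lambda_0>0$, depending only on $A$, with the following property. Let $F$ be
the flux \eqref{1.log} with $\lambda\ge\lambda_0$, let $v\in C^2(\overline\Omega_T)$
solve \eqref{1.eq} with values in $\overline D$, and let
$\max_K|u_K^0-v_K^0|\le C_0\Delta x$. Then every solution to \eqref{2.fvm} satisfies
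$$
  \max_{0\le k\le N_T}\|u^k-v^k\|_{0,\T}\le C(\Delta t+\Delta x),
$$
where $C$ depends only on $\Omega$, $T$, $v$, $A$, $\lambda$, and $C_0$.
\end{theorem}

The theorems apply to the following fluxes.

\begin{proposition}[Admissible fluxes]\label{prop.flux}
{\rm(i)} Under (H1), (H4), and (H5), the flux \eqref{1.path} satisfies (H6). It is of
class $C^3$ if $h\in C^5(D)$ and $A\in C^3(D)$.

{\rm(ii)} Under \eqref{1.boltz} and \eqref{1.nondeg}, the flux \eqref{1.log} satisfies
(H6) for every $\lambda\ge0$. It is of class $C^3$ if $A\in C^3(D)$.

{\rm(iii)} Under the hypotheses of \cite{JuZu23}, the flux of that paper satisfies
(H6). It is of class $C^3$ for the Boltzmann entropy if $A_\sigma\in C^3((0,1)^{n+1})$.
\end{proposition}

Thus Theorems \ref{thm.ex} and \ref{thm.conv} contain the two main theorems of
\cite{JuZu23}, and Theorem \ref{thm.err} proves, for smooth positive solutions, the
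second-order rate observed there. We do not claim that discrete solutions are unique.
The smoothness of $v$ is an assumption, and the integral in \eqref{1.path} is
evaluated exactly.

\section{Examples}\label{sec.exam}

In the first three examples, $D$ is the simplex, and Theorems
\ref{thm.ex}--\ref{thm.err} apply with the flux \eqref{1.path}.

\subsection{Thin-film and Maxwell--Stefan systems}

Let $h$ be the Boltzmann entropy, $0<\alpha_*\le a_{ij}=a_{ji}\le\alpha^*$, and
$(A(u)z)_i=\sum_{j=0}^na_{ij}(u_jz_i-u_iz_j)$. This is the thin-film model. We have
$$
  \zeta\cdot h''(u)A(u)z=\frac12\sum_{i,j=0}^na_{ij}u_iu_j
  \Big(\frac{\zeta_i}{u_i}-\frac{\zeta_j}{u_j}\Big)
  \Big(\frac{z_i}{u_i}-\frac{z_j}{u_j}\Big),
$$
and the right-hand side equals $\zeta\cdot h''(u)z$ if all $a_{ij}=1$. So $A(u)$ is
self-adjoint for the inner product defined by $h''(u)$, with spectrum in
$[\alpha_*,\alpha^*]$. The Maxwell--Stefan matrix with friction coefficients $a_{ij}$
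is $A(u)^{-1}$. It is smooth on $\overline D$, since $\det A\ge\alpha_*^n$. Both
systems satisfy \eqref{2.strong}, and hence \eqref{1.nondeg}, for any number of
species. All four theorems apply with the flux \eqref{1.log}.

\subsection{Nonideal mixtures}

Let $h_B$ be the Boltzmann entropy, let $Q$ be symmetric and positive semidefinite,
and set
$$
  h(u)=h_B(u)+\tfrac12u\cdot Qu,\quad
  A(u)=h_B''(u)^{-1}h''(u)=I+(\operatorname{diag}(u)-u\otimes u)Q.
$$
The function $h(u)-w\cdot u$ has a unique minimizer in $\overline D$, which lies in
$D$. This gives (H4). Moreover, $h''A=h_B''+2Q+Q(h_B'')^{-1}Q\ge I$, so
\eqref{1.nondeg} holds. For $n\ge3$, this entropy is in general not of the form
$\sum_{i=0}^nh_i(u_i)$.

\subsection{Ion transport}

Let $h$ be the Boltzmann entropy and $(A(u)z)_i=\delta_i(u_0z_i-u_iz_0)$ with
$\delta_i\ge\delta_*>0$. Condition \eqref{1.nondeg} fails near $u_0=0$, but
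$$
  z\cdot h''Az=\sum_{i=1}^n\delta_iu_0u_i\Big(\frac{z_i}{u_i}-\frac{z_0}{u_0}\Big)^2
  \ge\delta_*\bigg(\sum_{i=1}^n\frac{u_0}{u_i}z_i^2+\frac{1+u_0}{u_0}z_0^2\bigg)
  \ge\delta_*\Big(u_0|z|^2+\frac{z_0^2}{u_0}\Big).
$$
Following \cite{Jue15,ZaJu17}, we take
$\Phi=(\Phi_0,\ldots,\Phi_n)=\mu\sqrt{u_0}\,(1,u_1,\ldots,u_n)$ with
$\mu^2=\delta_*/2$. Then
$$
  |\Phi'z|^2\le2\mu^2\Big(u_0|z|^2+\frac{z_0^2}{u_0}\Big),\quad
  (Az)_i=\frac{\delta_i}{\mu^2}\big(\Phi_0\Phi_i'z-3\Phi_i\Phi_0'z\big).
$$
The level sets of $\Phi$ are single points and the face $\{u_0=0\}$. So (H5) holds,
although $\Phi$ is not injective.

\subsection{Degeneracies of porous-medium type}

Let $D\subset(0,1)^n$ and $z\cdot h''Az\ge c_A\sum_{i=1}^nu_i^{2(s_i-1)}z_i^2$ with
arbitrary $s_i>0$, as in \cite{Jue15}. Put $r_i=\max\{s_i,1\}$. If the functions
$A_{ij}(u)/u_j^{r_j-1}$ extend continuously to $\overline D$, then (H5) holds with the
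injective map $\Phi_i(u)=\sqrt{c_A}\,u_i^{r_i}/r_i$.

\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

We begin with the properties of the fluxes.

\begin{proof}[Proof of Proposition \ref{prop.flux}]
Antisymmetry, continuity, and the stated smoothness can be read off from the formulas,
the logarithmic mean being smooth on $(0,\infty)^2$. We verify \eqref{2.F}.

(i) The curve $\gamma(\theta)=U(w_\theta)$ joins $a$ to $b$ in $D$ and satisfies
$h''(\gamma)\gamma'=h'(b)-h'(a)$. Hence $F=\int_0^1A(\gamma)\gamma'd\theta$. Let $\ell$
be the length of $\Phi\circ\gamma$. By \eqref{1.struc},
$$
  P=\int_0^1\gamma'\cdot h''(\gamma)A(\gamma)\gamma'd\theta
  \ge\int_0^1|(\Phi\circ\gamma)'|^2d\theta\ge\ell^2\ge|\Phi(b)-\Phi(a)|^2.
$$
Let $\omega$ be the modulus of continuity of $G$. Since
$|\Phi(\gamma(\theta))-\Phi(a)|\le\ell$,
$$
  \big|F-G(\Phi(a))(\Phi(b)-\Phi(a))\big|
  =\bigg|\int_0^1\big(G(\Phi(\gamma))-G(\Phi(a))\big)(\Phi\circ\gamma)'d\theta\bigg|
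  \le\omega(\ell)\ell\le\omega(\sqrt P)\sqrt P.
$$

(ii) Let $z=b-a$. Then
$$
  (h'(b)-h'(a))_i=\frac{z_i}{\Lambda_i}-\frac{z_0}{\Lambda_0}
  =\frac1S(h''(\bar u)z)_i,
$$
and $S\le1$ because $\Lambda_i\le(a_i+b_i)/2$. Therefore
$P\ge z\cdot h''(\bar u)A(\bar u)z\ge c_A|z|^2$. Next, $|\Lambda_i-a_i|\le|z_i|$ and
$\sum_{i=0}^n|\bar u_i-\Lambda_i|=1-S\le\sum_{i=0}^n|z_i|$. This shows that
\begin{equation}\label{4.mean}
  |\bar u-a|\le C|b-a|.
\end{equation}
With the modulus of continuity $\omega_A$ of $A$, we obtain
$|F-A(a)z|\le(\omega_A(C|z|)+\lambda|z|^2)|z|$. The claim follows from
$|z|\le C\min\{\sqrt P,1\}$.

(iii) This flux is $F=A_\sigma(u_\sigma)z$, where $z=b-a$ and $u_{i,\sigma}$, for
$i=0,\ldots,n$, is the point between $a_i$ and $b_i$ with
$h_i''(u_{i,\sigma})=\int_0^1h_i''(a_i+\theta z_i)d\theta$. The symmetric matrix
$H_{ij}=\delta_{ij}h_i''(u_{i,\sigma})+h_0''(u_{0,\sigma})$ satisfies
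$Hz=h'(b)-h'(a)$. The hypotheses of \cite{JuZu23} give
$z\cdot HA_\sigma(u_\sigma)z\ge c_A|z|^2$ for all edge values, and $A_\sigma$ is
Lipschitz continuous with $A_\sigma(a_0,a)=A(a)$. Thus $P\ge c_A|z|^2$ and
$|F-A(a)z|\le C|z|^2$, and we conclude as in (ii).
\end{proof}

{\em Step 1: Existence.}
Let $u_K^{k-1}\in D$ for all $K$. We define a continuous map on $(\R^n)^\T$ by
$$
  \mathcal R_K(w)=\m(K)(U(w_K)-u_K^{k-1})-\Delta t\sum_L\tau_{K|L}F(U(w_K),U(w_L)).
$$
Choose $r>0$ such that the closed balls of radius $r$ around the points $u_K^{k-1}$ lie
in $D$, and let $h_{\max}$ be the maximum of $h$ on these balls. For $w_K\neq0$ and
$\xi=u_K^{k-1}+rw_K/|w_K|$, convexity gives
$h_{\max}\ge h(\xi)\ge h(U(w_K))+w_K\cdot(\xi-U(w_K))$. Since $h\ge0$,
$$
  w_K\cdot(U(w_K)-u_K^{k-1})\ge r|w_K|-h_{\max},
$$
and this is also true for $w_K=0$. Summation by parts and $P\ge0$ yield
$$
  \sum_Kw_K\cdot\mathcal R_K(w)\ge\sum_K\m(K)(r|w_K|-h_{\max}),
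$$
which is positive on a large sphere. By Brouwer's theorem, $\mathcal R$ has a zero
$w$. Then $u_K^k=U(w_K)\in D$ solves \eqref{2.fvm}, and we proceed by induction.

{\em Step 2: Mass and entropy.}
Constant $\phi$ in \eqref{2.sbp} gives the conservation of mass. The choice
$\phi=h'(u^k)$, the convexity of $h$, and \eqref{2.F} give \eqref{2.ei}. \qed

\section{Proof of Theorem \ref{thm.conv}}\label{sec.conv}

We write $p_m=\Phi(u_m)$ and omit the index $m$ on cell values and mesh quantities.

\subsection{A priori estimates}

Summing \eqref{2.ei} shows that $\sum_k\Delta t\sum_\sigma\tau_\sigma P_\sigma^k\le C$.
In particular, $\na^{\T_m}p_m$ is bounded in $L^2(\Omega_T)$. The Cauchy--Schwarz
inequality, \eqref{2.geo}, and $\m(\sigma)\le2\Delta x\,\tau_\sigma$ imply that, for
$j<l$,
\begin{equation}\label{5.est}
  \sum_{k=j+1}^l\Delta t\sum_{\sigma\in\E}\m(\sigma)\sqrt{P_\sigma^k}\le C\sqrt{t_l-t_j},
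  \qquad\sum_{k=1}^{N_T}\Delta t\sum_{\sigma\in\E}\m(\sigma)P_\sigma^k\le C\eta_m.
\end{equation}
Recall that $|\Ds p^k|$ and $|F(u_K^k,u_L^k)|$ are bounded by $C\sqrt{P_\sigma^k}$.

Let $\phi\in C_0^\infty(\R^d;\R^n)$. We use $\phi_K=\phi(x_K)$ in \eqref{2.sbp} and
apply \eqref{5.est} to find that
$$
  \bigg|\int_\Omega(u_m(t)-u_m(s))\cdot\phi\,dx\bigg|
  \le C\|\na\phi\|_{L^\infty}\big((|t-s|+\eta_m)^{1/2}+\eta_m\big).
$$
The functions $u_m$ are uniformly bounded. By the Arzel\`a--Ascoli argument, applied
to countably many $\phi$ that are dense in $L^1(\Omega)$, a subsequence satisfies
$u_m(t)\rightharpoonup u(t)$ weakly* in $L^\infty(\Omega)$ for every $t\in[0,T]$, and
hence also weakly* in $L^\infty(\Omega_T)$. The limit has values in the closed convex
set $\overline D$.

\subsection{Compactness properties}

The convexity of the level sets enters through the next lemma.

\begin{lemma}\label{lem.bary}
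For every $\eps>0$, there is $C_\eps>0$ such that, for all $a\in\overline D$ and all
probability measures $\mu$ on $\overline D$ with barycenter $\bar\mu$,
$$
  |\Phi(\bar\mu)-\Phi(a)|\le\eps+C_\eps\int_{\overline D}|\Phi(\xi)-\Phi(a)|d\mu(\xi).
$$
\end{lemma}

\begin{proof}
Otherwise, there are $a_j$ and $\mu_j$ with $|\Phi(\bar\mu_j)-\Phi(a_j)|>\eps$ and
$\int|\Phi-\Phi(a_j)|d\mu_j\to0$. Along a subsequence, $a_j\to a$ and $\mu_j\to\mu$
weakly. Then $\mu$ is concentrated on the compact convex set $\{\Phi=\Phi(a)\}$, which
therefore contains $\bar\mu=\lim\bar\mu_j$. This contradicts
$|\Phi(\bar\mu)-\Phi(a)|\ge\eps$.
\end{proof}

\begin{lemma}[Strong convergence]
It holds that $p_m\to\Phi(u)$ in $L^p(\Omega_T)$ for $1\le p<\infty$.
\end{lemma}

\begin{proof}
Let $\Omega'\Subset\Omega$, $\Omega_T'=\Omega'\times(0,T)$, and
$\delta<\operatorname{dist}(\Omega',\pa\Omega)$. Let $\rho_\delta\ge0$ be a mollifier
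in $x$ supported in $\{|\xi|\le\delta\}$. The total variation of $p^k$ in $\Omega$ is
$\sum_\sigma\m(\sigma)|\Ds p^k|$. Thus, by \eqref{5.est},
$$
  \|p_m(\cdot-\xi,\cdot)-p_m\|_{L^1(\Omega_T')}\le C\delta\quad\mbox{for }|\xi|\le\delta.
$$
We apply Lemma \ref{lem.bary} with $a=u_m(x,t)$ and the image $\mu$ of
$\rho_\delta(\xi)d\xi$ under $\xi\mapsto u_m(x-\xi,t)$. Integration gives
$$
  \|\Phi(\rho_\delta*u_m)-p_m\|_{L^1(\Omega_T')}\le\eps T\m(\Omega)+CC_\eps\delta.
$$
For fixed $\delta$, we have $\rho_\delta*u_m\to\rho_\delta*u$ pointwise in $\Omega_T'$,
since $u_m(t)\rightharpoonup u(t)$. By dominated convergence,
$$
  \limsup_{m\to\infty}\|p_m-\Phi(u)\|_{L^1(\Omega_T')}
  \le\eps T\m(\Omega)+CC_\eps\delta+\|\Phi(\rho_\delta*u)-\Phi(u)\|_{L^1(\Omega_T')}.
$$
Let $\delta\to0$ and then $\eps\to0$. As $\Omega'$ is arbitrary and $p_m$ is bounded,
the lemma follows.
\end{proof}

If $\Phi$ is injective, its inverse is continuous on the compact set
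$\Phi(\overline D)$, so $u_m\to u$ strongly as well.

We identify the limit of the gradients as in \cite{CLP03}. For
$\varphi\in C_0^\infty(\Omega_T;\R^d)$ and fixed $t\in(t_{k-1},t_k]$,
$$
  \int_\Omega\big(p_m\diver\varphi+(\na^{\T_m}p_m)\varphi\big)dx
  =\sum_{\sigma\in\E}\m(\sigma)\Ds p^k\bigg(\frac1{\m(T_\sigma)}\int_{T_\sigma}\varphi
  -\frac1{\m(\sigma)}\int_\sigma\varphi\bigg)\cdot\nu_\sigma.
$$
The time integral of the right-hand side is $O(\eta_m)$ by \eqref{5.est}. Hence
$\Phi(u)\in L^2(0,T;H^1(\Omega))$ and $\na^{\T_m}p_m\rightharpoonup\na\Phi(u)$ weakly in
$L^2(\Omega_T)$.

\subsection{Convergence of the scheme}

Let $\phi$ be as in \eqref{2.weak} and $\phi_K^k=\phi(x_K,t_k)$. We use $\phi^{k-1}$ in
\eqref{2.sbp} and sum over $k$. Since $\phi^{N_T}=0$,
$$
  \sum_{k,K}\m(K)u_K^k\cdot(\phi_K^k-\phi_K^{k-1})+\sum_K\m(K)u_K^0\cdot\phi_K^0
  =\sum_{k,\sigma}\Delta t\,\m(\sigma)F(u_K^k,u_L^k)\cdot\frac{\Ds\phi^{k-1}}{\ds}.
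$$
The left-hand side converges to that of \eqref{2.weak}. On the right-hand side, we
replace the flux by $G(p_K^k)\Ds p^k$. For every $r>0$, we have
$\omega(\sqrt P)\sqrt P\le\omega(r)\sqrt P+CP/r$. By \eqref{2.F} and \eqref{5.est}, the
replacement costs at most $C(\omega(r)+\eta_m/r)$, which tends to zero for
$r=\sqrt{\eta_m}$. Furthermore,
$\Ds\phi^{k-1}/\ds=\na\phi\,\nu_\sigma+O(\eta_m)$ on $T_\sigma\times(t_{k-1},t_k]$. So
the right-hand side equals
$$
  \int_{\Omega_T}G(\widehat p_m)\na^{\T_m}p_m:\na\phi\,dxdt+o(1),
$$
where $\widehat p_m=p_K^k$ on $T_\sigma\times(t_{k-1},t_k]$ and $\widehat p_m=p_m$
elsewhere. Finally,
$$
  \|\widehat p_m-p_m\|_{L^1(\Omega_T)}
  \le\sum_{k,\sigma}\Delta t\,\m(T_\sigma)|\Ds p^k|\le C\eta_m.
$$
Thus $G(\widehat p_m)\to G(\Phi(u))$ strongly in $L^2(\Omega_T)$, and \eqref{2.weak}
follows. \qed

\section{Proof of Theorem \ref{thm.err}}\label{sec.err}

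We may assume that $\Delta t+\Delta x$ is smaller than a constant of our choice. In
the opposite case, the claim is trivial, because its left-hand side is bounded by
virtue of \eqref{2.ei}, \eqref{2.geo}, and the boundedness of $D$.

\subsection{The relative entropy}

Let $h(u|v)=h(u)-h(v)-h'(v)\cdot(u-v)$. For $\delta>0$, we introduce the truncation
$\chi(e)=\min\{1,(2-|e|/\delta)^+\}\,e$. It is Lipschitz continuous, equals $e$ for
$|e|\le\delta$, and vanishes for $|e|\ge2\delta$.

\begin{lemma}\label{lem.rel}
Let $h\in C^3(D)$ satisfy (H4), and let $M,\delta>0$. Let $u,v,u^-,v^-\in D$ be such
that $y=h'(v)$ and $y^-=h'(v^-)$ have norm at most $M$. Set $e=h'(u)-y$ and
$q=\min\{|e|,\delta\}$. Then, with constants depending only on $h$, $M$, and $\delta$,
\begin{align}
  &|u-v|^2+q^2+|\chi(e)|^2\le Ch(u|v),\label{6.lower}\\
  &h(u|v)-h(u^-|v^-)\le e\cdot(u-u^-)-\chi(e)\cdot(v-v^-)+C|y-y^-|q^2.\label{6.step}
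\end{align}
\end{lemma}

\begin{proof}
The conjugate $h^*(w)=w\cdot U(w)-h(U(w))$ has the gradient $U$, which is bounded and
of class $C^2$, and $U'$ is symmetric and positive definite. We have
\begin{equation}\label{6.dual}
  h(u|v)=e\cdot u-h^*(y+e)+h^*(y)=\int_0^1\theta\,e\cdot U'(y+\theta e)e\,d\theta.
\end{equation}
Restricting the integral to $\theta|e|\le\delta$ shows that $h(u|v)\ge cq^2$. Together
with $|U(y+e)-U(y)|+|\chi(e)|\le Cq$, this gives \eqref{6.lower}.

Fenchel's inequality $h(u^-)\ge(y^-+e)\cdot u^--h^*(y^-+e)$ implies that
$$
  h(u^-|v^-)\ge e\cdot u^--h^*(y^-+e)+h^*(y^-).
$$
We subtract this from \eqref{6.dual}. With $y_\theta=y^-+\theta(y-y^-)$ and
$v-v^-=\int_0^1U'(y_\theta)(y-y^-)d\theta$, the result is
\begin{align*}
  h(u|v)-h(u^-|v^-)&\le e\cdot(u-u^-)-\chi(e)\cdot(v-v^-)\\
  &\quad-\int_0^1(y-y^-)\cdot\big(U(y_\theta+e)-U(y_\theta)-U'(y_\theta)\chi(e)\big)d\theta.
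\end{align*}
The last bracket is $O(|e|^2)$ for $|e|\le\delta$ and bounded otherwise. This proves
\eqref{6.step}.
\end{proof}

For the discrete and the exact solution, we set
$$
  w=h'(u),\quad y=h'(v),\quad e=w-y,\quad\psi=\chi(e),\quad q=\min\{|e|,\delta\},
$$
cell by cell, and $\HH^k=\sum_K\m(K)h(u_K^k|v_K^k)$. The number $\delta$ is fixed in
Section \ref{sec.face}. The convex hull of $v(\overline\Omega_T)$ is a compact subset of
$D$. Hence there is $M$ with
\begin{equation}\label{6.M}
  |y_K^k|\le M,\quad|\Ds y^k|\le M\ds,\quad|y_K^k-y_K^{k-1}|\le M\Delta t.
\end{equation}
The cell averages lie in the same convex hull and differ from $v_K^0$ by
$O(\Delta x^\kappa)$, so $\HH^0\le C\Delta x^{2\kappa}$.

\subsection{Consistency}

Near the diagonal, $F(a,b)=O(|b-a|)$ and $P(a,b)=O(|b-a|^2)$, locally uniformly. So
\eqref{2.F} implies that $\pa_bF(a,a)=A(a)$. For fixed $k$, let
$\widetilde F_\sigma=F(v_K^k,v_L^k)$, $\rho=\Delta t+\Delta x^\kappa$, and
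$$
  r_K=\frac{v_K^k-v_K^{k-1}}{\Delta t}-\frac1{\m(K)}\int_K\pa_tv(t_k),\quad
  r_\sigma=\frac{\widetilde F_\sigma}{\ds}
  -\frac1{\m(\sigma)}\int_\sigma(A(v)\na v)(t_k)\nu_\sigma.
$$
We claim that
\begin{equation}\label{6.res}
  |r_K|+|r_\sigma|\le C\rho.
\end{equation}
For $\kappa=1$, this follows from $F(a,b)=A(a)(b-a)+O(|b-a|^2)$ and Taylor's formula.
Let $\kappa=2$. The function $z\mapsto F(a-z/2,a+z/2)$ is odd and of class $C^3$ near
zero, so it equals $A(a)z+O(|z|^3)$. At $x_\sigma=(x_K+x_L)/2$, we have
$(v_K+v_L)/2=v(x_\sigma)+O(\ds^2)$ and $\Ds v=\ds\na v(x_\sigma)\nu_\sigma+O(\ds^3)$.
Therefore $\widetilde F_\sigma/\ds=(A(v)\na v)(x_\sigma)\nu_\sigma+O(\ds^2)$. The mean
of a $C^2$ function over a cell or a face differs from its value at the centroid by
$O(\Delta x^2)$, and \eqref{6.res} follows.

We integrate \eqref{1.eq} over $K$, multiply by $\psi_K$, sum, and use the boundary
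condition. Omitting the index $k$ where possible, we obtain
$$
  \sum_K\m(K)\frac{v_K^k-v_K^{k-1}}{\Delta t}\cdot\psi_K
  +\sum_\sigma\tau_\sigma\widetilde F_\sigma\cdot\Ds\psi
  =\sum_K\m(K)r_K\cdot\psi_K+\sum_\sigma\m(\sigma)r_\sigma\cdot\Ds\psi.
$$
By \eqref{6.res} and \eqref{2.geo}, the modulus of the right-hand side is at most
$C\rho(\|\psi\|_{0,\T}+|\psi|_{1,\T})$. We combine this with \eqref{2.sbp} for $\phi=e$
and with Lemma \ref{lem.rel}:
\begin{equation}\label{6.main}
  \frac{\HH^k-\HH^{k-1}}{\Delta t}+\sum_{\sigma\in\E}\tau_\sigma E_\sigma
  \le C\big(\HH^k+\rho^2+\rho|\psi|_{1,\T}\big),\quad
  E_\sigma=F(u_K,u_L)\cdot\Ds e-\widetilde F_\sigma\cdot\Ds\psi.
\end{equation}

\subsection{Estimate on a face}\label{sec.face}

Since $A=G(\Phi)\Phi'$ is invertible, $\Phi'(u)$ is injective for $u\in D$. By
\eqref{1.struc}, $B(w)$ is then positive definite for every $w\in\R^n$.

\begin{lemma}\label{lem.inv}
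For every compact set $Q\subset D$, there is $C>0$ such that
$|b-a|\le C|\Phi(b)-\Phi(a)|$ for $a\in Q$ and $b\in\overline D$.
\end{lemma}

\begin{proof}
Otherwise, there are $a_j\to a\in Q$ and $b_j\to b$ with
$|\Phi(b_j)-\Phi(a_j)|/|b_j-a_j|\to0$. If $b\neq a$, then $\Phi(b)=\Phi(a)$. So $\Phi$
is constant on $[a,b]$ and $\Phi'(a)(b-a)=0$. If $b=a$, every limit point $z$ of
$(b_j-a_j)/|b_j-a_j|$ satisfies $\Phi'(a)z=0$. Both cases contradict the injectivity
of $\Phi'(a)$.
\end{proof}

The function $f(w,w')=F(U(w),U(w'))$ is of class $C^2$ near the diagonal, with
$f(w,w)=0$ and $\pa_{w'}f(w,w)=B(w)$. Thus
$$
  f(w,w')=\Gamma(w,w')(w'-w),\quad
  \Gamma(w,w')=\int_0^1(\pa_{w'}f)(w,w+\theta(w'-w))d\theta.
$$
We fix $\delta\in(0,1]$ so small that $\Gamma$ is Lipschitz continuous and uniformly
positive definite on the compact convex set
$W=\{(w,w'):|w|\le M+1,\ |w'-w|\le3\delta\}$. We may assume that $2M\Delta x\le\delta$.
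Then $(y_K,y_L)\in W$ and $|\widetilde F_\sigma|\le C\ds$.

\begin{lemma}\label{lem.face}
Let $X_\sigma=|\Ds\psi|+|\Ds q|+|\Ds(\Phi(u)-\Phi(v))|$. If $\Delta x$ is sufficiently
small, then
$$
  E_\sigma\ge cX_\sigma^2-C\ds^2q_K^2\quad\mbox{for all }\sigma=K|L\in\E.
$$
\end{lemma}

\begin{proof}
Let $\bar q=\max\{q_K,q_L\}$. It suffices to show that
\begin{equation}\label{6.face}
  E_\sigma\ge cX_\sigma^2-C\ds^2\bar q^2,
\end{equation}
because $\bar q^2\le2q_K^2+2X_\sigma^2$ and $\ds\le2\Delta x$.

{\em Case 1: $|e_K|,|e_L|\le\delta$.}
Then $\Ds\psi=\Ds e$ and $(w_K,w_L)\in W$, so
\begin{align*}
  E_\sigma&=\Ds e\cdot\Gamma(w_K,w_L)\Ds e
  +\Ds e\cdot\big(\Gamma(w_K,w_L)-\Gamma(y_K,y_L)\big)\Ds y\\
  &\ge c|\Ds e|^2-C\ds\bar q|\Ds e|\ge\tfrac c2|\Ds e|^2-C\ds^2\bar q^2.
\end{align*}
Let $\Psi=\Phi\circ U\in C^2(\R^n)$, and let $w_\theta$, $y_\theta$ be the affine
interpolations of the cell values. Then
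$$
  \Ds(\Phi(u)-\Phi(v))
  =\int_0^1\big(\Psi'(w_\theta)\Ds e+(\Psi'(w_\theta)-\Psi'(y_\theta))\Ds y\big)d\theta.
$$
Hence $X_\sigma\le C(|\Ds e|+\ds\bar q)$, and \eqref{6.face} follows.

{\em Case 2: $\max\{|e_K|,|e_L|\}>\delta$.}
Now $\bar q=\delta$. We first show that
\begin{equation}\label{6.X}
  X_\sigma\le C(\sqrt{P_\sigma}+\ds).
\end{equation}
For the term with $\Phi$, this follows from \eqref{2.F} and \eqref{6.M}. The map
$\Theta(e)=(\chi(e),\min\{|e|,\delta\})$ is bounded, Lipschitz continuous, and constant
for $|e|\ge2\delta$. By \eqref{6.M},
$$
  |\Theta(e_L)-\Theta(e_K)|\le|\Theta(h'(u_L)-y_K)-\Theta(h'(u_K)-y_K)|+C\ds.
$$
The first term on the right vanishes unless $u_K$ or $u_L$ lies in the compact set
$Q=U(\{|w|\le M+2\delta\})$. In that case, it is at most $C|u_L-u_K|$, since $h'$ is
Lipschitz continuous near $Q$ and $\Theta$ is bounded. By Lemma \ref{lem.inv} and
\eqref{2.F}, $|u_L-u_K|\le C\sqrt{P_\sigma}$. This proves \eqref{6.X}. Using
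\eqref{2.FP} and \eqref{6.X}, we conclude that
\begin{align*}
  E_\sigma&=P_\sigma-F(u_K,u_L)\cdot\Ds y-\widetilde F_\sigma\cdot\Ds\psi\\
  &\ge P_\sigma-C\ds\sqrt{P_\sigma}-C\ds^2
  \ge\tfrac12P_\sigma-C\ds^2\ge cX_\sigma^2-C\ds^2.
\end{align*}
As $\bar q=\delta$ is a fixed constant, this is \eqref{6.face}.
\end{proof}

\subsection{End of the proof}

By \eqref{2.geo} and \eqref{6.lower},
$\sum_\sigma\tau_\sigma\ds^2q_K^2\le2d\|q\|_{0,\T}^2\le C\HH^k$. We insert Lemma
\ref{lem.face} into \eqref{6.main} and absorb $\rho|\psi|_{1,\T}$ by Young's inequality:
$$
  \HH^k-\HH^{k-1}+c\Delta t|\Phi(u^k)-\Phi(v^k)|_{1,\T}^2\le C\Delta t(\HH^k+\rho^2).
$$
We may assume that $C\Delta t\le1/2$. The discrete Gronwall lemma, $\HH^0\le C\rho^2$,
and \eqref{6.lower} finish the proof. \qed

\section{Proof of Theorem \ref{thm.vac}}\label{sec.vac}

We repeat the preceding argument with a shifted entropy, which plays the role of the
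glued entropy of \cite{BRZ22,GHJ26}. The additional point is that the scheme has to
dissipate this entropy too. Again, we may assume that $\Delta t+\Delta x$ is small.

{\em Step 1: The shifted entropy.}
Let $u_*$ be the barycenter of $D$, $0<\eps<1$, $u^\eps=(1-\eps)u+\eps u_*$, and
$g(u)=h(u^\eps)$. Then $g$ is smooth and satisfies (H4) on the open simplex
$D_\eps=\{u:u^\eps\in D\}$, which contains $\overline D$. Fix $u\in\overline D$ and put
$\|z\|^2=z\cdot h''(u^\eps)z$. Since $\eps/(n+1)\le u_i^\eps\le1$ for $i=0,\ldots,n$, we
have $|z|\le\|z\|\le C\eps^{-1/2}|z|$. The Lipschitz continuity of $A$ gives
$\|(A(u)-A(u^\eps))z\|\le C\sqrt\eps\|z\|$, with $C$ independent of $\eps$. By
\eqref{2.strong} at $u^\eps$,
$$
  z\cdot h''(u^\eps)A(u)z\ge(c_A-C\sqrt\eps)\|z\|^2.
$$
We fix $\eps$ so small that, for some $c_1,c_2>0$,
\begin{equation}\label{7.g}
  z\cdot g''(u)A(u)z\ge c_1|z|^2,\quad z\cdot g''(u)z\ge c_2|z|^2
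  \quad\mbox{for all }u\in\overline D.
\end{equation}

{\em Step 2: The scheme dissipates $g$.}
Let $a,b\in D$ and $z=b-a$. By \eqref{4.mean}, $A(\bar u)z=A(a)z+O(|z|^2)$, while
$g'(b)-g'(a)=g''(a)z+O(|z|^2)$. Both remainders are uniform in $a$ and $b$. Hence, for
some $C_1$ depending only on $A$,
\begin{equation}\label{7.diss}
  (g'(b)-g'(a))\cdot F(a,b)\ge c_1|z|^2-C_1|z|^3+\lambda c_2|z|^4\ge\frac{c_1}2|z|^2
\end{equation}
whenever $\lambda\ge\lambda_0:=C_1^2/(2c_1c_2)$.

{\em Step 3: The error inequality.}
We use the notation of Section \ref{sec.err} with $(g,D_\eps)$ in place of $(h,D)$. In
particular, $w=g'(u)$ and $y=g'(v)$. Both $u$ and $v$ have values in the compact set
$\overline D\subset D_\eps$, on which $g'$ is bi-Lipschitz. So \eqref{6.M} holds and
$\HH^0\le C\Delta x^2$. Choosing $\delta=2\max_{\overline D}|g'|$, we have $\psi=e$ and
$q=|e|$. By \eqref{7.g}, the matrix $B_g=A(g'')^{-1}$ is Lipschitz continuous and
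uniformly positive definite on $\overline D$, and
$$
  F(u_K,u_L)=B_g(u_K)\Ds w+O(|\Ds w|^2).
$$
As reference flux, we now take $\widetilde F_\sigma=B_g(v_K)\Ds y=A(v_K)\Ds v+O(\ds^2)$.
Then \eqref{6.res} holds with $\kappa=1$. The derivation of \eqref{6.main} used only
\eqref{2.sbp}, \eqref{6.M}, \eqref{6.res}, and Lemma \ref{lem.rel}. So \eqref{6.main} is
valid with $E_\sigma=(F(u_K,u_L)-\widetilde F_\sigma)\cdot\Ds e$.

{\em Step 4: Estimate on a face.}
Let $\delta_0>0$, and let $\Delta x$ be so small that $|\Ds y|\le\delta_0$. If
$|\Ds w|\le\delta_0$, then $|\Ds e|\le2\delta_0$ and
$$
  E_\sigma\ge c|\Ds e|^2-C|\Ds e|\big(\ds|e_K|+|\Ds e|^2+\ds^2\big)
  \ge\tfrac c2|\Ds e|^2-C\big(\ds^2|e_K|^2+\ds^4\big),
$$
once $\delta_0$ is fixed sufficiently small. If $|\Ds w|>\delta_0$, then
$|\Ds e|\le2|\Ds w|$. By \eqref{7.diss} and the boundedness of $F$ and $e$, we find for
small $\Delta x$ that
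$$
  E_\sigma=F(u_K,u_L)\cdot(\Ds w-\Ds y)-\widetilde F_\sigma\cdot\Ds e
  \ge c|\Ds w|^2-C\ds\ge\tfrac c2|\Ds w|^2\ge\tfrac c8|\Ds e|^2.
$$
Summing and using \eqref{2.geo} and \eqref{6.lower}, we obtain
$\sum_\sigma\tau_\sigma E_\sigma\ge c|e|_{1,\T}^2-C(\HH^k+\Delta x^2)$. Then
\eqref{6.main} becomes $\HH^k-\HH^{k-1}\le C\Delta t(\HH^k+\rho^2)$. The discrete
Gronwall lemma and \eqref{6.lower} complete the proof. \qed

\end{document}
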